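\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hL}{\hat{\mathcal{L}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Equilibrium states for random maps: a short proof]{A short proof of uniqueness and stability of equilibrium states for random non-uniformly expanding maps}
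\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Bilbao and Ramos on equilibrium states for random non-uniformly expanding local homeomorphisms and H\"older potentials with small variation. The argument is based on lifting paths and needs neither cones nor hyperbolic times. Uniqueness is deduced from stability, and it holds among all invariant measures.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{equilibrium state} of a map $T$ and a potential $\phi$ is an invariant probability that maximizes the free energy $h_\mu(T)+\int\phi\,d\mu$. By the thermodynamical formalism of Sinai, Ruelle and Bowen \cite{Bowen,Ruelle}, a mixing expanding map has exactly one such measure for each H\"older potential, and this measure can be built from the transfer operator. For potentials with small variation, Varandas and Viana \cite{VV} and Castro and Varandas \cite{CV} extended the theory to local homeomorphisms that may contract on part of the space.

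In a random dynamical system, the map applied at each step is selected by an ergodic transformation. Random expanding maps were treated by Kifer \cite{Kifer92} and by Mayer, Skorulski and Urba\'nski \cite{MSU}. For random non-uniformly expanding maps, Arbieto, Matheus and Oliveira \cite{AMO} constructed equilibrium states, and Stadlbauer, Suzuki and Varandas \cite{SSV} proved uniqueness for $C^1$ potentials at high temperature. Bilbao and Ramos \cite{BR} dealt with H\"older potentials. They obtained uniqueness among non-uniformly expanding measures, together with continuous dependence on the system. Their proof constructs a measure by Birkhoff cones, a method developed further in \cite{Hafouta,CH}. It then identifies this measure through hyperbolic times, a Gibbs property, the Besicovitch covering lemma, Carath\'eodory pressure, generating partitions and a random Rokhlin formula.

In this work we prove the four main theorems of \cite{BR} without any of these tools. The only result on random dynamics that we quote is the variational principle. There are three steps.
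\begin{enumerate}
\item The lifts of a geodesic pair off the preimages of its endpoints, and they are short on average. Jensen's inequality turns this into bounded distortion \emph{in the mean}. The invariant measure, its decay of correlations and its stability follow.
\item Lifting also shows that the image of a dynamical ball contains a ball of controlled radius. Integration against volume then bounds the pressure, and a one-line estimate on cylinders shows that our measure attains the bound.
\item The first two steps apply to all nearby potentials, so stability implies uniqueness.
\end{enumerate}
We obtain uniqueness among all invariant measures, and we do not need topological exactness. The hypotheses of \cite{BR} ask a Lipschitz constant to be close enough to $1$, without saying how close. We give an explicit threshold, and show by an example that some threshold is necessary.

Several ideas are borrowed. Quotients of transfer operators and couplings of backward orbits were used for uniformly expanding maps in \cite{BS,KLS,SVZ}, following Hairer and Mattingly \cite{HM}, and Proposition~\ref{p.contraction} is a version of that argument. Kloeckner \cite{Kl} applied couplings to non-uniformly expanding maps under a flatness condition on the potential. The mean contraction rate of the inverse branches is the basic quantity in \cite{SSV}. Bounding entropy through dimension and Lipschitz constants is classical \cite{Bowen71}, and so is the link between uniqueness and differentiability of the pressure \cite{Ruelle,Walters}. The ingredients that we have not found elsewhere are Lemma~\ref{l.distortion} and the proof of Proposition~\ref{p.pressure}.

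Section~\ref{s.setting} contains the hypotheses and the statements, and Section~\ref{s.prelim} some preliminaries. The first step occupies Sections~\ref{s.reference} and~\ref{s.transfer}, and the other two are in Section~\ref{s.equilibrium}. The stability theorem is completed in Section~\ref{s.stability}, and the example is in Section~\ref{s.example}.

\section{Setting and main results}\label{s.setting}

Let $M$ be a compact connected manifold of dimension $s\ge1$, with Riemannian distance $d$ and diameter $D$. Let $\theta$ be an invertible ergodic transformation of a Lebesgue space $(X,\PP)$. We consider a measurable skew-product
\[
F(w,x)=(\theta w,f_w(x)),\qquad f_w^n=f_{\theta^{n-1}w}\circ\dots\circ f_w,
\]
in which each $f_w:M\to M$ is a local homeomorphism, hence a covering, and $\deg F=\sup_w\deg f_w<\infty$. We write $\mathcal M_\PP(F)$ for the set of $F$-invariant probabilities with marginal $\PP$, and $\eta_w$ for the sample measures of $\eta\in\mathcal M_\PP(F)$.

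\subsection*{Hypotheses about the maps and the potential}
We keep the numbering of \cite{BR}. There is a function $L_w(x)$, measurable in $w$ and continuous in $x$, such that $d(y,z)\le L_w(x)\,d(f_w(y),f_w(z))$ for all $y,z$ in some neighbourhood of $x$. There are also open sets $\cA_w$ and numbers $\sigma_w>1$ and $\bar L_w\ge1$ with the following properties.
\begin{enumerate}
\item[(I)] $L_w\le\bar L_w$ on $\cA_w$, and $L_w<\sigma_w^{-1}$ outside $\cA_w$.
\item[(II)] $\cA_w$ is covered by $q_w<\deg f_w$ members of a finite open cover of $M$ by injectivity domains of $f_w$. We put $p_w=\deg f_w-q_w$.
\item[(III)] For each $r>0$ there is $n=n(w,r)$ such that $f^n_{\theta^jw}$ maps every ball of radius $r$ onto $M$, for all $j\ge0$.
\end{enumerate}

Fix $0<\alpha\le1$. Let $|\psi|_\alpha$ denote the $\alpha$-H\"older constant of $\psi$, and let $\osc\psi=\sup\psi-\inf\psi$. A \emph{potential} is a measurable function $\phi(w,x)=\phi_w(x)$ with $\phi_w\in C^\alpha(M)$ and $\|\phi\|_1=\int\|\phi_w\|_\infty\,d\PP<\infty$. There are constants $\eps_\phi>0$ and $\gamma<1$ such that, for all $w$,
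\begin{gather}
\osc\phi_w+\eps_\phi<\log\frac{\deg f_w}{q_w},\qquad |e^{\phi_w}|_\alpha<\eps_\phi e^{\inf\phi_w},\tag{IV}\\
e^{\eps_\phi}\,\frac{p_w\sigma_w^{-\alpha}+q_w\bar L_w^\alpha\big(1+(\bar L_w-1)^\alpha\big)}{\deg f_w}+\eps_\phi\bar L_w^\alpha(1+mD^\alpha)\le\gamma.\tag{V}
\end{gather}
In \cite{BR} the constant $m$ is one more than a covering number of $M$; here any $m\ge2$ will do. The last condition involves a number $\rho<1$ close to $1$, chosen in terms of $\eps_\phi$ and the cardinalities in (II).
\begin{enumerate}
\item[(VI)] There is $c>0$ such that, for almost every $w$, some $\tilde L_w\ge\sup_{j\ge0}\bar L_{\theta^jw}$ and $1<\tilde\sigma_w\le\inf_{j\ge0}\sigma_{\theta^jw}$ satisfy $\tilde L_w^\rho\,\tilde\sigma_w^{-(1-\rho)}<e^{-2c}$.
\end{enumerate}
In addition, \cite{BR} requires $\bar L_w$ to be close enough to $1$. We make this precise as
\begin{equation}
\bar L_w\le2\qquad\text{and}\qquad\gamma\,\bar L_w^{\,s-1}\le1.\tag{L}
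\end{equation}
The thresholds in \cite[Section 3.1]{VV} and \cite[(H6)]{SSV} also involve the dimension. Example~\ref{ex} shows that the displayed inequalities (I)--(VI) are not sufficient by themselves.

Our theorems assume (I), (II), (IV), (V) and (L). Conditions (III) and (VI) are not needed, and Theorems~\ref{A} and~\ref{B} do not use the second half of (L).

\subsection*{Statement of results}
The transfer operators are
\[
\cL_w\psi(x)=\sum_{f_w(y)=x}e^{\phi_w(y)}\psi(y),\qquad\cL_w^n=\cL_{\theta^{n-1}w}\circ\dots\circ\cL_w.
\]
Families indexed by $w$ are identified when they agree almost everywhere.

\begin{maintheorem}\label{A}
\textup{(1)} There is a unique measurable family of probabilities $\nu_w$ such that $\cL_w^*\nu_{\theta w}=\lambda_w\nu_w$, where $\lambda_w=\nu_{\theta w}(\cL_w1)$.

\textup{(2)} There is a unique measurable family of continuous functions $h_w$ such that $\cL_wh_w=\lambda_wh_{\theta w}$ and $\nu_w(h_w)=1$. These functions are $\alpha$-H\"older and bounded away from zero and infinity, uniformly in $w$.

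\textup{(3)} The probability $\mu$ with sample measures $\mu_w=h_w\nu_w$ is $F$-invariant.
\end{maintheorem}

\begin{maintheorem}\label{B}
There are $K>0$ and $0<\tau<1$ such that, for all $w$, $n\ge1$, $\varphi\in L^1(\mu_{\theta^nw})$ and $\psi\in C^\alpha(M)$,
\[
\Big|\int(\varphi\circ f_w^n)\,\psi\,d\mu_w-\int\varphi\,d\mu_{\theta^nw}\int\psi\,d\mu_w\Big|\le K\tau^n\,\|\varphi\|_{L^1(\mu_{\theta^nw})}\,|\psi|_\alpha.
\]
\end{maintheorem}

A probability on $X\times M$ is \emph{non-uniformly expanding} if, for some $c>0$, almost every $(w,x)$ satisfies
\begin{equation}\label{e.nue}
\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\log L_{\theta^jw}(f_w^j(x))\le-2c.
\end{equation}
(The arXiv version of \cite{BR} prints $L^{-1}$ in this definition, but its proofs use \eqref{e.nue}.)

\begin{maintheorem}\label{C}
The measure $\mu$ is non-uniformly expanding, and
\[
P_{F|\theta}(\phi)=\int\log\lambda_w\,d\PP=h_\mu(F|\theta)+\int\phi\,d\mu=\sup_{\eta\in\mathcal M_\PP(F)}\Big\{h_\eta(F|\theta)+\int\phi\,d\eta\Big\}.
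\]
No other element of $\mathcal M_\PP(F)$ attains the supremum.
\end{maintheorem}

Fix $\theta$ and $\alpha$. Let $\mathcal H$ be the set of pairs $(F,\phi)$ that are generated by $C^1$ local diffeomorphisms and satisfy our hypotheses, with constants that may depend on the pair. We say that $(F_k,\phi_k)\to(F,\phi)$ if $f_{k,w}\to f_w$ in the $C^1$ topology for almost every $w$, $\sup_k\deg F_k<\infty$ and $\|\phi_k-\phi\|_1\to0$. The bound on the degrees is automatic when the maps converge uniformly in $w$, because nearby coverings are homotopic. It is used only for the pressure.

\begin{maintheorem}\label{D}
The equilibrium state, in the weak$^*$ topology, and the topological pressure are continuous on $\mathcal H$.
\end{maintheorem}

\section{Preliminaries}\label{s.prelim}

\subsection{Entropy and topological pressure}
For $\eta\in\mathcal M_\PP(F)$, the entropy is
\[
h_\eta(F|\theta)=\sup_\xi\lim_{n\to\infty}\frac1n\int H_{\eta_w}\Big(\bigvee_{j=0}^{n-1}(f_w^j)^{-1}\xi\Big)\,d\PP,
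\]
where $\xi$ ranges over the finite Borel partitions of $M$. Put $S_n\phi_w=\sum_{j<n}\phi_{\theta^jw}\circ f_w^j$. A set $E\subset M$ is \emph{$(w,n,r)$-separated} if any two distinct points $x,y\in E$ satisfy $d(f_w^j(x),f_w^j(y))>r$ for some $0\le j<n$. Let $Z_n(w,r)$ be the supremum of $\sum_{x\in E}e^{S_n\phi_w(x)}$ over these sets. The pressure is
\[
P_{F|\theta}(\phi)=\lim_{r\to0}\limsup_{n\to\infty}\frac1n\int\log Z_n(w,r)\,d\PP.
\]

\begin{theorem}[Variational principle \cite{Bog,Kifer01}]\label{t.vp}
If $F$ and $\phi$ are measurable and continuous on each fibre, and $\|\phi\|_1<\infty$, then $P_{F|\theta}(\phi)$ is the supremum of $h_\eta(F|\theta)+\int\phi\,d\eta$ over $\eta\in\mathcal M_\PP(F)$.
\end{theorem}

Measurability will cause no difficulty. Take finite partitions of $M$ into $\sigma$-compact sets $Q$, with mesh tending to zero, and points $z_Q\in Q$. For continuous $\psi$, the sums $\sum_Qe^{\phi_w(z_Q)}\psi(z_Q)1_{f_w(Q)}(x)$ are measurable in $(w,x)$ and converge to $\cL_w\psi(x)$. The families constructed below are limits of expressions in the operators $\cL_w$.

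\subsection{Contraction on average}
For $t\ge1$ define
\[
a_w(t)=\max_{x\in M}\frac1{\deg f_w}\sum_{f_w(y)=x}L_w(y)^t.
\]
We call $(F,\phi)$ \emph{admissible} if there is $\eps>0$ such that, with $v=\eps D^\alpha$ and for all $w$,
\begin{equation}\label{e.adm}
|\phi_w|_\alpha\le\eps,\qquad a_w(1)\le e^{-2v-\eps},\qquad a_w(s)\le e^{-v}.
\end{equation}
In that case $\osc\phi_w\le v$ and $L_w\le\deg F$.

\begin{lemma}\label{l.adm}
Under our hypotheses $(F,\phi)$ is admissible with $\eps=\eps_\phi$. Moreover, if $\psi$ is a potential with $\sup_w|\psi_w|_\alpha<\infty$, then $(F,\phi+t\psi)$ is admissible for all small $t$.
\end{lemma}

\begin{proof}
Let $\eps=\eps_\phi$. By (IV), $|\phi_w|_\alpha\le e^{-\inf\phi_w}|e^{\phi_w}|_\alpha\le\eps$. A point has at most $q_w$ preimages in $\cA_w$, so $a_w(1)\le(p_w\sigma_w^{-1}+q_w\bar L_w)/\deg f_w$. Since $\sigma_w^{-1}\le\sigma_w^{-\alpha}$ and $\bar L_w\le1+(\bar L_w-1)^\alpha$, conditions (V) and (L) give
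\[
a_w(1)\le\gamma-2v-\eps\le\gamma e^{-2v-\eps},\qquad a_w(s)\le\bar L_w^{\,s-1}a_w(1)\le e^{-2v-\eps}.
\]
Thus \eqref{e.adm} holds, and it still holds if $\eps$ is slightly increased.
\end{proof}

Except where we invoke this lemma, the proofs of the theorems use only admissibility. The third inequality in \eqref{e.adm} enters only through Proposition~\ref{p.pressure}.

\begin{lemma}\label{l.lift}
Let $\omega:[0,\ell]\to M$ be a path parametrized by arc length. Each lift $\tilde\omega$ under $f_w$ has length at most $\int_0^\ell L_w(\tilde\omega(t))\,dt$. The mean length of the lifts under $f_w^k$ is at most $e^{-k(2v+\eps)}\ell$.
\end{lemma}

\begin{proof}
Near each parameter $t$, the path $\tilde\omega$ is $L_w(\tilde\omega(t))$-Lipschitz. This gives the first claim. At time $t$ the lifts pass through the preimages of $\omega(t)$, one through each, so their mean length is at most $a_w(1)\ell$. Now iterate.
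\end{proof}

\section{Reference Measure}\label{s.reference}

Fix $w$, and write $g_n=\cL_w^n1$. Given $n$ and $x\in M$, we put on the set $(f_w^n)^{-1}(x)$ the probability
\[
\pi_x(z)=e^{S_n\phi_w(z)}/g_n(x),
\]
and we denote its expectation by $\EE$. Join $x$ to another point $y$ by a minimizing geodesic. The lift that starts at $z$ ends at a point $z'$, and $z\mapsto z'$ is a bijection onto $(f_w^n)^{-1}(y)$. For $1\le k\le n$ set
\[
z_k=f_w^{n-k}(z),\quad z_k'=f_w^{n-k}(z'),\quad\delta_k=d(z_k,z_k'),\quad\Delta=|S_n\phi_w(z)-S_n\phi_w(z')|.
\]
Note that $z_k$ determines $z_k'$, and that $\Delta\le\eps\sum_{k=1}^n\delta_k^\alpha$. On an individual branch $\Delta$ may be large, but its mean is bounded.

\begin{lemma}\label{l.distortion}
Let $A=e^{D^\alpha}/\alpha$. For all $w,n,x,y$ and $1\le k\le n$,
\[
\EE\,\delta_k^\alpha\le Ae^{-\alpha\eps k}d(x,y)^\alpha,\qquad\EE\,\Delta\le A\,d(x,y)^\alpha,\qquad|\log g_n|_\alpha\le A.
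\]
\end{lemma}

\begin{proof}
By Jensen's inequality, $g_n(y)/g_n(x)\ge\EE\,e^{-\Delta}\ge e^{-\EE\Delta}$. Hence
\begin{equation}\label{e.jensen}
\log g_n(x)-\log g_n(y)\le\EE\,\Delta\le\eps\sum_{k=1}^n\EE\,\delta_k^\alpha.
\end{equation}
We show by induction that $\osc\log g_n\le D^\alpha/\alpha$. This is clear for $n=0$. Suppose that it holds for all indices below $n$.

The variable $z_k$ ranges over the preimages of $x$ under $f^k_{\theta^{n-k}w}$. The probability of the value $\zeta$ is proportional to $\exp(S_k\phi_{\theta^{n-k}w}(\zeta))\,g_{n-k}(\zeta)$. Any two of these weights have ratio at most $e^{kv+D^\alpha/\alpha}$, so the law of $z_k$ is at most this factor times the uniform law. Put $b=v+\eps=\eps(1+D^\alpha)$. Lemma~\ref{l.lift} gives $\EE\,\delta_k\le e^{D^\alpha/\alpha-bk}d(x,y)$, and so, by concavity,
\begin{equation}\label{e.delta}
\EE\,\delta_k^\alpha\le\min\big\{D^\alpha,\ e^{D^\alpha-\alpha bk}d(x,y)^\alpha\big\}.
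\end{equation}
Inserting this in \eqref{e.jensen}, we find
\[
\osc\log g_n\le v\int_0^\infty\min\{1,e^{D^\alpha-\alpha bt}\}\,dt=\frac{v(D^\alpha+1)}{\alpha b}=\frac{D^\alpha}{\alpha}.
\]
This completes the induction, so \eqref{e.delta} always holds. The three claims follow from \eqref{e.jensen} and \eqref{e.delta}, because $\eps\le b$ and $\sum_{k\ge1}e^{-\alpha bk}\le1/(\alpha b)$.
\end{proof}

\begin{proposition}\label{p.contraction}
For $\psi\in C^0(M)$ let $u_n=\cL_w^n\psi/g_n$. The ranges of the functions $u_n$ are nested intervals, and $\osc u_n\to0$. Moreover $\osc u_n\le C\tau^n|\psi|_\alpha$ for $\psi\in C^\alpha(M)$, where $C>0$ and $\tau<1$ depend only on $\alpha$, $D$ and $\eps$.
\end{proposition}

\begin{proof}
We have $u_n(x)=\EE\,u_{n-k}(z_k)$, so the ranges are nested. Let $\psi$ be H\"older and put $t=d(x,y)^\alpha$. By Lemma~\ref{l.distortion}, $\pi_y(z')\ge e^{-\Delta-At}\pi_x(z)$. Jensen's inequality then bounds the total variation distance:
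\[
\sum_z\big(\pi_x(z)-\pi_y(z')\big)^+\le\EE\big(1-e^{-\Delta-At}\big)\le1-e^{-2At}.
\]
With $u=u_{n-k}$, it follows that
\begin{align*}
|u_n(x)-u_n(y)|&\le\Big|\sum_z\big(\pi_x(z)-\pi_y(z')\big)u(z_k')\Big|+\EE\,|u(z_k)-u(z_k')|\\
&\le(1-e^{-2At})\osc u+Ae^{-\alpha\eps k}\,t\,|u|_\alpha.
\end{align*}
Let $\kappa=e^{-2AD^\alpha}$. The last estimate gives both
\[
\osc u_n\le(1-\kappa)\osc u+AD^\alpha e^{-\alpha\eps k}|u|_\alpha\quad\text{and}\quad|u_n|_\alpha\le2A\osc u+Ae^{-\alpha\eps k}|u|_\alpha.
\]
Fix $k$ large, depending only on $\alpha$, $D$ and $\eps$. Then the seminorm $\|u\|_*=\osc u+\frac{\kappa}{4A}|u|_\alpha$ satisfies $\|u_n\|_*\le(1-\kappa/2)\|u_{n-k}\|_*$. Since $\osc u_n$ is non-increasing, this proves the exponential bound. The case of continuous $\psi$ follows by approximation, because $\|u_n\|_\infty\le\|\psi\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}\,(1)]
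Define $\nu_w(\psi)$ to be the common point of the ranges of the $u_n$. This is a positive linear functional with $\nu_w(1)=1$, hence a probability. Letting $n\to\infty$ in
\[
u_{n+1}=\frac{\cL^n_{\theta w}(\cL_w\psi)}{\cL^n_{\theta w}(\cL_w1)},
\]
we get $\nu_w(\psi)=\nu_{\theta w}(\cL_w\psi)/\nu_{\theta w}(\cL_w1)$, which is the required equation. If $\nu_w'$ is another solution, then $\nu_w'(\psi)=\nu'_{\theta^nw}(g_nu_n)/\nu'_{\theta^nw}(g_n)$ lies in the range of every $u_n$. Thus $\nu_w'=\nu_w$.
\end{proof}

\section{Transfer Operator}\label{s.transfer}

Let $\hL_w=\lambda_w^{-1}\cL_w$. Then $\nu_{\theta^nw}(\hL_w^n\psi)=\nu_w(\psi)$ for every $\nu_w$-integrable $\psi$. Put $R=e^{AD^\alpha}$ and
\[
\cK=\{g\in C^0(M):\ R^{-1}\le g\le R,\ |g|_\alpha\le AR\}.
\]
This set is compact and depends only on $M$ and $\alpha$. It contains each $\hL_w^n1$, by Lemma~\ref{l.distortion} and because $\hL_w^n1$ has mean $1$. Since $\hL_w^n\psi=u_n\,\hL_w^n1$, Proposition~\ref{p.contraction} shows that for continuous $\psi$
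\begin{equation}\label{e.decay}
\nu_w(\psi)=0\quad\Longrightarrow\quad\|\hL_w^n\psi\|_\infty\to0\ \text{ and }\ \|\hL_w^n\psi\|_\infty\le RC\tau^n|\psi|_\alpha.
\end{equation}

\subsection{Invariant family}

\begin{proof}[Proof of Theorem~\ref{A}\,(2) and (3)]
Let $h_{w,n}=\hL^n_{\theta^{-n}w}1\in\cK$. The difference
\[
h_{w,n+1}-h_{w,n}=\hL^n_{\theta^{-n}w}\big(\hL_{\theta^{-n-1}w}1-1\big)
\]
is $O(\tau^n)$ by \eqref{e.decay}. So $h_{w,n}$ converges uniformly to some $h_w\in\cK$ with $\nu_w(h_w)=1$. From $\hL_wh_{w,n}=h_{\theta w,n+1}$ we get $\hL_wh_w=h_{\theta w}$.

Let $h_w'$ be another solution, and put $\beta(w)=\|h_w'-h_w\|_\infty$. By \eqref{e.decay}, $\beta(\theta^nw)\to0$ almost everywhere. Each $\beta\circ\theta^n$ has the same law as $\beta$, so $\beta=0$ almost everywhere.

Finally, $\mu_w(\psi\circ f_w)=\nu_{\theta w}(\psi\,\hL_wh_w)=\mu_{\theta w}(\psi)$, so $\mu$ is invariant.
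\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The function $\chi=(\psi-\mu_w(\psi))h_w$ satisfies $\nu_w(\chi)=0$ and $|\chi|_\alpha\le R(1+AD^\alpha)|\psi|_\alpha$. The correlation equals $\nu_{\theta^nw}(\varphi\,\hL_w^n\chi)$. Apply \eqref{e.decay} and the bound $\nu_{\theta^nw}\le R\mu_{\theta^nw}$.
\end{proof}

\subsection{Continuous dependence}

\begin{proposition}\label{p.continuity}
Let $(F_k,\phi_k)$ and $(F,\phi)$ be admissible, possibly with different values of $\eps$. Suppose that for almost every $w$ we have $\cL_{k,w}\psi\to\cL_w\psi$ uniformly, for all $\psi\in C^0(M)$. Then, for almost every $w$, we have $\lambda_{k,w}\to\lambda_w$ and $\mu_{k,w}\to\mu_w$ in the weak$^*$ topology.
\end{proposition}

\begin{proof}
Fix $w$ such that the hypothesis holds along its whole orbit. The norms $\|\cL_{k,w}\|=\|\cL_{k,w}1\|_\infty$ are bounded in $k$. Hence, for each $n$, $\cL^n_{k,w}\to\cL^n_w$ uniformly on compact subsets of $C^0(M)$. The number $\nu_{k,w}(\psi)$ lies in the range of $\cL^n_{k,w}\psi/\cL^n_{k,w}1$, and this function tends to $u_n$. So
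\[
\limsup_k|\nu_{k,w}(\psi)-\nu_w(\psi)|\le\osc u_n\qquad\text{for every }n.
\]
Therefore $\nu_{k,w}\to\nu_w$. The same holds along the orbit of $w$, and $\lambda_{k,w}\to\lambda_w$ follows.

Now let $w'=\theta^{-n}w$ and $\psi_k=h_{k,w'}-h_{w'}$. All the functions $h_{k,w'}$ lie in the compact set $\cK$. Thus, as $k\to\infty$,
\[
h_{k,w}-h_w=\hL^n_{w'}\psi_k+o(1),\qquad\nu_{w'}(\psi_k)=(\nu_{w'}-\nu_{k,w'})(h_{k,w'})=o(1).
\]
Applying \eqref{e.decay} to $\psi_k-\nu_{w'}(\psi_k)$ gives $\limsup_k\|h_{k,w}-h_w\|_\infty\le2AR^2C\tau^n$ for every $n$. So $h_{k,w}\to h_w$ uniformly, and $\mu_{k,w}\to\mu_w$.
\end{proof}

\section{Equilibrium States}\label{s.equilibrium}

We use two elementary bounds. First, let $\chi_j\ge0$ be bounded Borel functions and let $0\le k\le n$. Since $\hL_w^k1\le R$ and $\hL_w(\chi\cdot\psi\circ f_w)=\psi\,\hL_w\chi$, we have
\begin{equation}\label{e.product}
\hL_w^n\Big(\prod_{j=k}^{n-1}\chi_j\circ f_w^j\Big)\le R\prod_{j=k}^{n-1}\|\hL_{\theta^jw}\chi_j\|_\infty.
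\end{equation}
Taking $k=0$ and integrating against $\nu_{\theta^nw}$, we get
\begin{equation}\label{e.muproduct}
\int\prod_{j=0}^{n-1}\chi_j\circ f_w^j\,d\mu_w\le R^2\prod_{j=0}^{n-1}\|\hL_{\theta^jw}\chi_j\|_\infty.
\end{equation}
Second, $e^{\inf\phi_w}\le\lambda_w/\deg f_w\le e^{\sup\phi_w}$. Hence $\log\lambda_w$ is integrable, and \eqref{e.adm} gives
\begin{equation}\label{e.moments}
\hL_w1\le e^v,\qquad\hL_w(L_w)\le e^{-v-\eps},\qquad\hL_w(L_w^s)\le1.
\end{equation}

\begin{proposition}\label{p.pressure}
$P_{F|\theta}(\phi)\le\int\log\lambda_w\,d\PP$.
\end{proposition}

\begin{proof}
Fix $w$, $n$ and $0<r\le1$. Define the continuous functions
\[
L_{w,r}(y)=\max_{d(z,y)\le2r}L_w(z),\qquad\Lambda(y)=\max_{0\le k\le n}\ \prod_{j=k}^{n-1}L_{\theta^jw,r}(f_w^j(y))\ \ge1.
\]
Let $E$ be $(w,n,2r)$-separated. The dynamical balls
\[
B_x=\{y:\ d(f_w^j(x),f_w^j(y))\le r\text{ for }0\le j<n\},\qquad x\in E,
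\]
are disjoint. Let $y\in B_x$ be a point where $\Lambda$ takes its minimum $\Lambda_x$ over $B_x$. We claim that
\begin{equation}\label{e.ball}
f_w^n(B_x)\supset B(f_w^n(x),r/\Lambda_x).
\end{equation}
Take a geodesic of length $\ell<r/\Lambda_x$ that starts at $f_w^n(x)$. Lift it successively to paths starting at $f_w^k(x)$, for $k=n-1,\dots,0$. On the closed ball of radius $r$ about $f_w^k(x)$ we have $L_{\theta^kw}\le L_{\theta^kw,r}(f_w^k(y))$. By Lemma~\ref{l.lift} and induction, as long as the lift from $f_w^k(x)$ stays in this ball, its length is at most
\[
\ell\prod_{j=k}^{n-1}L_{\theta^jw,r}(f_w^j(y))\le\ell\Lambda_x<r.
\]
So it never leaves the ball. The last lift therefore ends in $B_x$, which proves \eqref{e.ball}.

The ball in \eqref{e.ball} has normalized volume at least $c_0(r/\Lambda_x)^s$, where $c_0>0$ depends only on $M$. On this ball,
\[
\cL_w^n(1_{B_x}\Lambda^s)\ge\Lambda_x^s\,e^{S_n\phi_w(x)-n\eps r^\alpha}.
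\]
When we integrate against volume, $\Lambda_x$ cancels. Summing over $x\in E$ gives
\[
c_0r^se^{-n\eps r^\alpha}Z_n(w,2r)\le\|\cL_w^n(\Lambda^s)\|_\infty.
\]
Bound the maximum in $\Lambda^s$ by the sum of its $n+1$ terms, and apply \eqref{e.product} to each term. This yields
\[
\|\cL_w^n(\Lambda^s)\|_\infty\le(n+1)R\prod_{j=0}^{n-1}\lambda_{\theta^jw}\max\big\{1,\|\hL_{\theta^jw}(L_{\theta^jw,r}^s)\|_\infty\big\}.
\]
Consequently
\[
\limsup_{n\to\infty}\frac1n\int\log Z_n(w,2r)\,d\PP\le\int\log\lambda_w\,d\PP+\eps r^\alpha+\int\log^+\|\hL_w(L_{w,r}^s)\|_\infty\,d\PP.
\]
As $r\to0$ we have $L_{w,r}\to L_w$ uniformly on $M$, and $L_{w,r}\le\deg F$. By \eqref{e.moments} and bounded convergence, the last integral tends to zero.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{p.entropy}
$h_\mu(F|\theta)+\int\phi\,d\mu\ge\int\log\lambda_w\,d\PP$.
\end{proposition}

\begin{proof}
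Let $\xi$ be a finite Borel partition of $M$ into sets of diameter at most $r$. Put $N_r(w)=1$ if $f_w$ is injective on every set of diameter at most $r$, and $N_r(w)=\deg F$ otherwise. The cell $\xi(x)$ that contains $x$ satisfies
\[
\|\hL_w1_{\xi(x)}\|_\infty\le e^{-I_w(x)},\qquad I_w(x):=\log\lambda_w-\phi_w(x)-\eps r^\alpha-\log N_r(w).
\]
By \eqref{e.muproduct}, the cell of $\bigvee_{j<n}(f_w^j)^{-1}\xi$ that contains $x$ has $\mu_w$-measure at most $R^2e^{-S_nI_w(x)}$. Take logarithms and integrate against the invariant measure $\mu$. This gives $h_\mu(F|\theta)\ge\int I\,d\mu$. Now let $r\to0$. For each $w$ we have $N_r(w)=1$ when $r$ is small, so $\int\log N_r\,d\PP\to0$.
\end{proof}

Propositions~\ref{p.pressure} and~\ref{p.entropy}, together with Theorem~\ref{t.vp}, prove the equalities of Theorem~\ref{C} for every admissible pair. In particular, $\mu$ is an equilibrium state.

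\subsection{Uniqueness}
Let $\eta\in\mathcal M_\PP(F)$ be any equilibrium state of $\phi$. Take $\psi(w,x)=1_Y(w)\chi(x)$, with $Y\subset X$ measurable and $\chi\in C^\alpha(M)$. For small $t>0$ the pair $(F,\phi+t\psi)$ is admissible by Lemma~\ref{l.adm}. Let $\mu_t$ be the equilibrium state that we have just constructed for it. By the variational principle,
\[
P_{F|\theta}(\phi)+t\int\psi\,d\eta\le P_{F|\theta}(\phi+t\psi)\le P_{F|\theta}(\phi)+t\int\psi\,d\mu_t.
\]
Thus $\int\psi\,d\eta\le\int\psi\,d\mu_t$. By Proposition~\ref{p.continuity}, the right side tends to $\int\psi\,d\mu$ as $t\to0$. Replacing $\chi$ by $-\chi$, we obtain $\int\psi\,d\eta=\int\psi\,d\mu$. These functions $\psi$ determine a measure, so $\eta=\mu$.

\subsection{Non-uniform expansion}
By \eqref{e.muproduct} and \eqref{e.moments},
\[
\int\sum_{n\ge1}e^{\eps n}\prod_{j=0}^{n-1}L_{\theta^jw}(f_w^j(x))\,d\mu(w,x)\le R^2\sum_{n\ge1}e^{-vn}<\infty.
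\]
So the series converges $\mu$-almost everywhere, and \eqref{e.nue} holds with $c=\eps/2$. This completes the proof of Theorem~\ref{C}.

\begin{remark}
If (VI) holds with $\rho$ close enough to $1$, its exponent $c$ can also be used in \eqref{e.nue}. Indeed, for a fixed large $t$, conditions (II) and (IV) give
\[
\hL_w\big(e^{t1_{\cA_w}}\big)\le e^{-\eps}(e^t+\deg F)\le e^{t-\eps/2}.
\]
The same argument then shows that $\mu$-almost every orbit visits the sets $\cA_w$ with upper frequency at most $1-\eps/(2t)$.
\end{remark}

\section{Equilibrium stability}\label{s.stability}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $(F_k,\phi_k)\to(F,\phi)$ in $\mathcal H$. It is enough to show that every subsequence has a further subsequence along which the conclusions hold. So we may assume that $\|\phi_{k,w}-\phi_w\|_\infty\to0$ for almost every $w$.

Fix such a $w$ for which also $f_{k,w}\to f_w$. By the inverse function theorem, for large $k$ the preimages of any point under $f_{k,w}$ and under $f_w$ can be paired, at distances that tend to zero uniformly. Hence $\cL_{k,w}\psi\to\cL_w\psi$ uniformly for every continuous $\psi$, and Proposition~\ref{p.continuity} applies. By dominated convergence, $\int\psi\,d\mu_k\to\int\psi\,d\mu$ for every measurable $\psi$ that is continuous on the fibres and has $\|\psi\|_1<\infty$.

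The functions $|\log\lambda_{k,w}|\le\log\deg F_k+\|\phi_{k,w}\|_\infty$ are uniformly integrable. Therefore
\[
P_{F_k|\theta}(\phi_k)=\int\log\lambda_{k,w}\,d\PP\longrightarrow\int\log\lambda_w\,d\PP=P_{F|\theta}(\phi).\qedhere
\]
\end{proof}

\section{An example}\label{s.example}

The following example, which is not used above, shows that the closeness of $\bar L_w$ to $1$ is a separate hypothesis. Without it the formula for the pressure can fail, even when all the inequalities (I)--(VI) hold.

\begin{example}\label{ex}
Let $X$ be a point, $M=\TT^3$ and $\phi=0$. For $S\ge100$, let $J'\subset J$ be the closed arcs of $\TT$ centred at $1/2$ with lengths $28/S$ and $29/S$. Let $g$ be the circle covering of degree $30$ that fixes $0$, has slope $S$ on $J$, and has slope $(1-29/S)^{-1}$ elsewhere. Fix a diffeomorphism $u(x,y)=(x,u_x(y))$ of $\TT\times\TT^2$, supported in $[-\frac14,\frac14]^3$, such that $u_0$ has a horseshoe of entropy greater than $\log30^3$. Put
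\[
f=(g\times g\times g)\circ u.
\]
The torus $\{0\}\times\TT^2$ is invariant. On the square $[-\frac14,\frac14]^2$ in this torus, $f$ tends to $u_0$ in the $C^1$ topology as $S\to\infty$. Horseshoes persist, so for large $S$ we have $P_f(0)>\log30^3=\log\lambda$.

Condition (I) holds with $\cA=M\setminus(J')^3$, $\sigma=S/2$ and $\bar L=\operatorname{Lip}(u^{-1})$, which does not depend on $S$. We can cover $J'$ by $29$ open injectivity arcs of $g$, and its complement by $3$. Taking products and pulling back by $u$ gives (II) with $q=32^3-29^3<\frac13\deg f$.

For (III), let $x^*\in J$ be a fixed point of $g$. The preimages of $x^*$ are dense, so any nonempty open set has an image that meets $\{x^*\}\times\TT^2$. On this torus $f$ is the expanding map $g\times g$, so a later image contains the torus. Being open, that image contains $U\times\TT^2$ for some arc $U$, and a still later image is $M$.

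Finally, choose $\alpha$ so small that $\bar L^\alpha(1+(\bar L-1)^\alpha)<9/4$. Whatever the value of $m$, there is then $\eps_\phi>0$ for which (IV) and (V) hold for all large $S$. The number $\rho$ does not depend on $S$, so (VI) also holds for large $S$.
\end{example}

\end{document}
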